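\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks
\title[A short construction of segregated normalized solutions]
{A short construction of segregated normalized solutions with two mass constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three theorems of Guo, Li and Song on segregated multi-peak solutions of a competitive nonlinear Schr\"odinger system with two prescribed masses, for $N=1,2,3$ and $4\le p<2^*$. To construct the solutions, we truncate the coupling and write one equation for each peak. The only linearized operator to be inverted is then the one at the scalar ground state. A single application of Schauder's theorem produces the corrections, the centers and both frequencies, in the $L^2$-critical and noncritical cases alike, and the maximum principle removes the truncation. We recover all the asymptotic formulas under the same growth condition on the frequencies. For an arbitrary segregated concentrating family, we deduce the divergence of both multipliers from one blow-up lemma, without Pohozaev identities or Moser iteration.
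\end{abstract}

\maketitle

\section{Introduction}
This paper concerns solutions $(u_1,u_2)\in H^1(\R^N)^2$ of the system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_1+V_1(x)u_1=a_1u_1^{p-1}+\beta u_1^{r-1}u_2^{r}+\mu_1u_1,&x\in\R^N,\\
-\Delta u_2+V_2(x)u_2=a_2u_2^{p-1}+\beta u_2^{r-1}u_1^{r}+\mu_2u_2,&x\in\R^N,
\end{cases}
\end{equation}
where $r=\frac p2$, under the constraints
\begin{equation}\label{eq:mass}
u_i>0,\qquad \int_{\R^N}u_i^2\,dx=m_i,\qquad i=1,2.
\end{equation}
The masses $m_i>0$ and the coupling $\beta$ are fixed, the coefficients $a_i>0$ vary, and the multipliers $\mu_i$ are unknown. We write $\lambda_i=-\mu_i$ for the frequencies. Our standing assumption is
\begin{equation}\label{eq:range}
N\in\{1,2,3\},\qquad 4\le p<2^*,\qquad \beta<0,
\end{equation}
where $2^*=6$ if $N=3$ and $2^*=\infty$ otherwise. The case $p=4$ models two Bose--Einstein condensates that repel each other.

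For a single equation with a given frequency, solutions concentrating at nondegenerate critical points of the potential go back to Floer and Weinstein \cite{FW} and Oh \cite{Oh}. Magnus \cite{Magnus} later derived multi-peak solutions from an auxiliary elliptic system. Pellacci, Pistoia, Vaira and Verzini \cite{PPVV} obtained single-peak solutions of prescribed mass. For systems in which only the total mass is prescribed, so that there is one frequency, see Huang, Pistoia, Troestler and Wang \cite{HPTW} and Hu, Li, Long and Wang \cite{HLLW}.

Problem \eqref{eq:system}--\eqref{eq:mass} was treated by Guo, Li and Song \cite{GLS}. They proved that concentration at disjoint finite sets forces both frequencies to diverge, and they constructed such solutions with frequencies that may have very different orders. The main obstacle appears when $p=4$. The coupling then acts on $u_i$ as the potential $|\beta|u_{3-i}^2$, which can be much larger than $\lambda_i$ near the peaks of $u_{3-i}$. In \cite{GLS} this potential is kept in the linearized system, which is shown to be uniformly invertible, modulo translations, in norms involving both scales. This is followed by Lipschitz estimates for the coupling, a contraction argument, a proof of continuous dependence on the parameters and a degree argument. The $L^2$-critical case needs a further localized expansion.

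We reprove these results without linearizing the coupling. We cap the coupling term by a small multiple of an exponential weight, so that it becomes a small forcing term. The capped term keeps its sign, and hence each component of a solution is a subsolution of the scalar equation. It therefore decays faster than the weight, and the cap is never reached. To solve the capped problem we give each peak its own equation in its own rescaled variable. All these equations have the same linear part, independent of every parameter. The corrections, centers and frequencies are then a fixed point of one almost constant map, and Schauder's theorem requires no Lipschitz estimate.

Several of these devices have a history. Replacing a multi-peak equation by a system is the idea of \cite{Magnus}. Finding parameters and corrections together by a fixed point argument is customary in gluing constructions such as that of D\'avila, del Pino and Wei \cite{DdPW}. Truncations that are removed by comparison originate in the variational penalization method of del Pino and Felmer \cite{dPF}; see Moroz and Van Schaftingen \cite{MVS} for weighted truncations, and \cite{MPS,AnWang} for systems. Guo and Zhang \cite{GuoZhang} also modify a competitive coupling and use its sign to obtain decay. From \cite{GLS} we keep the choice of profiles and scales, the moment computations that identify the constants, and the way of passing from the centers to the maximum points. No result of \cite{GLS} is assumed.

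\subsection{Main results}
We use the following hypotheses, for $i=1,2$.

\noindent\textbf{(S)} The sets $\cB_i=\{b_{i,1},\ldots,b_{i,k_i}\}$ are nonempty, and any two of the $k_1+k_2$ points $b_{i,j}$ are at distance at least $10d_0>0$.

\noindent\textbf{(V1)} The potential $V_i$ is nonnegative, bounded and of class $C^1$ on $\R^N$.

\noindent\textbf{(V2)} Near $\cB_i$ the potential $V_i$ is of class $C^4$. Each $b_{i,j}$ is a critical point of $V_i$, and $H_{i,j}:=D^2V_i(b_{i,j})$ is invertible.

For $\delta>0$ put $E_{i,\delta}:=\R^N\setminus\bigcup_jB_\delta(b_{i,j})$.

\begin{definition}\label{def:family}
A sequence $(u_{1,n},u_{2,n},\mu_{1,n},\mu_{2,n})$ of solutions of \eqref{eq:system}--\eqref{eq:mass}, with coefficients $a_{i,n}>0$, is a \emph{segregated concentrating family} if it has two properties. First, for all $i,j$, the function $u_{i,n}$ has local maximum points $x_{i,j,n}\to b_{i,j}$ with $u_{i,n}(x_{i,j,n})\to\infty$. Second, $u_{i,n}\to0$ uniformly on $E_{i,\delta}$ for each small $\delta>0$.
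\end{definition}

\begin{theorem}\label{thm:necessary}
Let \eqref{eq:range}, (S) and (V1) hold. For every segregated concentrating family, $i=1,2$ and each small $\delta>0$,
\[
\lambda_{i,n}=-\mu_{i,n}\to+\infty,\qquad
\int_{E_{i,\delta}}\bigl(|\nabla u_{i,n}|^2+\lambda_{i,n}u_{i,n}^2\bigr)\to0,\qquad
\int_{E_{i,\delta}}u_{i,n}^2\to0.
\]
\end{theorem}

To state the existence results, let $W\in H^1(\R^N)$ be the positive, radially decreasing solution of $-\Delta W+W=W^{p-1}$, which is unique by \cite{Kwong}. Put
\[
M_W:=\int_{\R^N}W^2,\qquad S_W:=\int_{\R^N}|y|^2W^2,\qquad
\alpha:=\frac2{p-2},\qquad q:=\alpha-\frac N2 .
\]
The $L^2$-critical case is $q=0$. The potentials enter through the quantities
\[
\overline V_i:=\frac1{k_i}\sum_{j}V_i(b_{i,j}),\qquad
\kappa_i:=\frac{S_W}{2N}\sum_{j}\Delta V_i(b_{i,j}),\qquad
z^0_{i,j}:=-\frac{S_W}{2NM_W}H_{i,j}^{-1}\nabla\Delta V_i(b_{i,j}).
\]
With $\delta_i:=k_iM_W-m_ia_i^\alpha$, define the target frequencies by
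\begin{equation}\label{eq:target}
\Lambda_i:=\Bigl(\frac{m_ia_i^\alpha}{k_iM_W}\Bigr)^{1/q}\quad\text{if }q\ne0,
\qquad
\Lambda_i:=\Bigl(\frac{\kappa_i}{\delta_i}\Bigr)^{1/2}\quad\text{if }q=0\text{ and }\delta_i\kappa_i>0.
\end{equation}
We let $a=(a_1,a_2)$ run through any sequence along which $\Lambda_*:=\min_i\Lambda_i$ and $\Lambda^*:=\max_i\Lambda_i$ satisfy
\begin{equation}\label{eq:growth}
\Lambda_*\to\infty,\qquad \log(2+\Lambda^*)=o(\sqrt{\Lambda_*}).
\end{equation}
Existence is asserted for all but finitely many terms of the sequence.

\begin{theorem}\label{thm:noncritical}
Let \eqref{eq:range}, (S), (V1) and (V2) hold, with $q\ne0$. Suppose that $a_1,a_2\to0$ if $q<0$, that $a_1,a_2\to\infty$ if $q>0$, and that \eqref{eq:growth} is satisfied. Then \eqref{eq:system}--\eqref{eq:mass} admits a segregated concentrating family with
\begin{equation}\label{eq:frequency}
\lambda_i=\Lambda_i-\overline V_i+O(\Lambda_i^{-1}).
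\end{equation}
The component $u_i$ has strict local maxima at points
\begin{equation}\label{eq:centers}
x_{i,j}=b_{i,j}+\lambda_i^{-1}z^0_{i,j}+O(\lambda_i^{-3/2}).
\end{equation}
If $\omega_{i,j}:=\lambda_i+V_i(x_{i,j})$ and $A_i:=(\lambda_i/a_i)^{1/(p-2)}$, then
\begin{equation}\label{eq:profile}
u_i(x)=\sum_{j=1}^{k_i}\Bigl(\frac{\omega_{i,j}}{a_i}\Bigr)^{\frac1{p-2}}
W\bigl(\sqrt{\omega_{i,j}}(x-x_{i,j})\bigr)+v_i(x),
\end{equation}
where $v_i\in H^2(\R^N)$ and
\begin{equation}\label{eq:correction}
|v_i(x)|\le CA_i\lambda_i^{-2}\sum_{j=1}^{k_i}e^{-\frac12\sqrt{\lambda_i}|x-x_{i,j}|}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:critical}
Let \eqref{eq:range}, (S), (V1) and (V2) hold, with $q=0$ and $\kappa_1\kappa_2\ne0$. Suppose that $a_i\to(k_iM_W/m_i)^{1/\alpha}$ from the side on which $\delta_i\kappa_i>0$, and that \eqref{eq:growth} is satisfied. Then the conclusions of Theorem~\ref{thm:noncritical} hold with $\lambda_i=\Lambda_i(1+o(1))$ in place of \eqref{eq:frequency}.
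\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{GLS}, with some small gains. There $\nabla V_i$ and $x\cdot\nabla V_i$ are also assumed bounded, (V2) asks for five derivatives, and the remainder in \eqref{eq:centers} is $o(\lambda_i^{-1})$. The bound corresponding to \eqref{eq:correction} has an additional term located at the peaks of the other component.

Theorem~\ref{thm:necessary} is proved in Section~\ref{sec:necessity}, which is independent of the rest. Section~\ref{sec:linear} collects the linear facts. We set up the truncated problem in Section~\ref{sec:peaks}, solve it in Section~\ref{sec:fixed}, and return to \eqref{eq:system} in Section~\ref{sec:original}. Besides standard elliptic theory and Schauder's fixed point theorem \cite{GT}, we quote only the decay and nondegeneracy of $W$ and the Liouville theorem of Gidas and Spruck.

\section{The multipliers and the exterior mass}\label{sec:necessity}

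Consider a family as in Definition~\ref{def:family}. We take $n$ large and drop it from the notation. The solutions are of class $C^2$ by the usual subcritical bootstrap. Each $u_i$ attains its maximum $M_i\to\infty$ at a point $x_i$ with $\operatorname{dist}(x_i,\cB_i)\to0$. Set
\[
\rho_i:=a_iM_i^{p-2}.
\]
We shall prove that $\rho_i\to\infty$ and $\rho_i\le C\lambda_i$.

\subsection{Peak heights}
\begin{lemma}\label{lem:heights}
For $i=1,2$ we have $-C\le\lambda_i\le\rho_i$ and $\rho_i\to\infty$.
\end{lemma}
\begin{proof}
Fix $\eta\in C_c^\infty(\R^N\setminus(\cB_1\cup\cB_2))$ with $\int\eta^2=1$. Both components tend to zero uniformly on its support, and $r\ge2$. Hence
\[
-\lambda_i-\|V_i\|_\infty-o(1)\le\int\frac{-\Delta u_i}{u_i}\,\eta^2
=\int|\nabla\eta|^2-\int\Bigl|\nabla\eta-\eta\frac{\nabla u_i}{u_i}\Bigr|^2\le\int|\nabla\eta|^2,
\]
so $\lambda_i\ge-C$. Since $V_i\ge0$ and $\beta<0$, we have $-\Delta u_i\le(\rho_i-\lambda_i)u_i$. Evaluation at $x_i$ gives $\lambda_i\le\rho_i$.

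Let $b\in\cB_i$ be the point nearest to $x_i$. The function $u_i+\frac1{2N}(\rho_i-\lambda_i)M_i|x-b|^2$ is subharmonic, so the maximum principle in $B_\delta(b)$ gives
\[
M_i\le o(1)+\frac{\delta^2}{2N}(\rho_i-\lambda_i)M_i .
\]
As $\delta$ can be arbitrarily small, $\rho_i-\lambda_i\to\infty$. With $\lambda_i\ge-C$, this yields $\rho_i\to\infty$.
\end{proof}

A blow-up argument appears in \cite[Lemma~2.4]{GLS} under the assumption $\inf_n a_{i,n}>0$, which makes the rescaled coupling uniformly small. We avoid this assumption by estimating the coupling in $L^1$ from the equation of the other component. Integral bounds of this kind are familiar in the study of strong competition; see, for example, \cite{NTTV}.

\begin{lemma}\label{lem:blowup}
Let $h=3-i$. Suppose that, along a subsequence,
\begin{equation}\label{eq:other}
a_hu_h^{p-2}-\lambda_h\le2\rho_i\qquad\text{in }\textstyle\bigcup_jB_{d_0}(b_{i,j}).
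\end{equation}
Then $\liminf\lambda_i/\rho_i>0$ along this subsequence.
\end{lemma}
\begin{proof}
If not, Lemma~\ref{lem:heights} allows us to assume that $\lambda_i/\rho_i\to0$. Put
\[
w(y):=\frac{u_i(x_i+\rho_i^{-1/2}y)}{M_i},\qquad
v(y):=\frac{u_h(x_i+\rho_i^{-1/2}y)}{M_i},\qquad
K:=\frac{|\beta|M_i^{p-2}}{\rho_i}.
\]
Then $0<w\le w(0)=1$. Since $u_h\to0$ near $\cB_i$, both $v$ and $Kv^{p-1}=|\beta|u_h^{p-1}/(\rho_iM_i)$ tend to zero locally uniformly. By \eqref{eq:system} and \eqref{eq:other}, uniformly on each fixed ball,
\[
-\Delta w=w^{p-1}-Kw^{r-1}v^r+o(1),\qquad
-\Delta v+Kw^rv^{r-1}\le2v.
\]
Distinguishing the cases $v\le w$ and $v>w$, we see that $w^{r-1}v^r\le w^rv^{r-1}+v^{p-1}$. For $0\le\eta\in C_c^\infty(\R^N)$, the inequality for $v$ therefore gives
\[
\int Kw^{r-1}v^r\eta\le\int v\,(2\eta+\Delta\eta)+\int Kv^{p-1}\eta\longrightarrow0 .
\]
Thus $\Delta w+w^{p-1}\to0$ in $L^1_{\rm loc}$.

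We also have $-\Delta w\le2$. Testing with $\eta^2w$ bounds $w$ in $H^1_{\rm loc}$. A subsequence therefore converges almost everywhere to a weak, hence classical, solution of
\[
-\Delta w_\infty=w_\infty^{p-1}\quad\text{in }\R^N,\qquad0\le w_\infty\le1.
\]
Since $w+|y|^2/N$ is subharmonic, the mean of $w$ over $B_{1/2}$ is at least $\frac34$. Hence $w_\infty\not\equiv0$. For $N\le2$ this is impossible because bounded superharmonic functions are constant. For $N=3$ it contradicts the theorem of Gidas and Spruck \cite{GS}, by which this equation has no nonzero nonnegative $C^2$ solution when $2<p<6$.
\end{proof}

\subsection{Divergence of the multipliers}
\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
For each small $\delta>0$,
\begin{equation}\label{eq:away}
a_iu_i^{p-2}=\rho_i(u_i/M_i)^{p-2}=o(\rho_i)\qquad\text{uniformly on }E_{i,\delta}.
\end{equation}
After splitting the sequence in two, we may assume by symmetry that $\rho_2\le\rho_1$. Then $a_2u_2^{p-2}-\lambda_2\le\rho_2+C\le2\rho_1$, and Lemma~\ref{lem:blowup} gives $\rho_1\le C\lambda_1$. By \eqref{eq:away}, it follows that $a_1u_1^{p-2}-\lambda_1<0$ on $E_{1,\delta}$. So the lemma also applies with $i=2$, and $\rho_2\le C\lambda_2$. Hence both frequencies tend to $+\infty$.

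We finish as in \cite{GLS}. By \eqref{eq:away}, $-\Delta u_i+\frac12\lambda_iu_i\le0$ on $E_{i,\delta/2}$. Take a smooth $\eta$ supported in this set and equal to one on $E_{i,\delta}$. Testing with $\eta^2u_i\in H^1(\R^N)$ gives
\[
\int|\nabla(\eta u_i)|^2+\frac{\lambda_i}2\int\eta^2u_i^2\le\int|\nabla\eta|^2u_i^2 .
\]
The last integral tends to zero, since $u_i\to0$ uniformly on the compact support of $\nabla\eta$. This proves the remaining assertions.
\end{proof}

\section{The scalar linearized problem}\label{sec:linear}

Let $L:=-\Delta+1-(p-1)W^{p-2}$, a self-adjoint operator in $L^2(\R^N)$ with domain $H^2(\R^N)$. We use the classical facts
\begin{equation}\label{eq:W}
W(y)+|\nabla W(y)|\le Ce^{-|y|},\qquad
\ker L=\operatorname{span}\{\partial_1W,\ldots,\partial_NW\};
\end{equation}
see \cite{GNN} for the first, and \cite{Weinstein,Kwong} or \cite[Lemma~2.1]{CGNT} for the second. Since $N\le3$, the space $H^2(\R^N)$ embeds in the space $C^{0,1/2}(\R^N)$ of bounded H\"older functions. Set
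\[
\theta(y):=e^{-|y|/2},\qquad \|\psi\|_*:=\|\psi\|_{H^2}+\|\psi/\theta\|_\infty .
\]

\begin{lemma}\label{lem:comparison}
Let $g(x)=\sum_jc_je^{-\sigma_j|x-\xi_j|}$ be a finite sum with $c_j,\sigma_j>0$ and $\sigma_j^2\le\frac34\lambda$. If $u\in H^1(\R^N)$ and $-\Delta u+\lambda u\le g$, then $u\le4g/\lambda$.
\end{lemma}
\begin{proof}
In the weak sense, $-\Delta e^{-\sigma|x|}\ge-\sigma^2e^{-\sigma|x|}$. Hence $(-\Delta+\lambda)(u-4g/\lambda)\le0$, and it suffices to test with $(u-4g/\lambda)_+$.
\end{proof}

\begin{lemma}\label{lem:inverse}
There is a bounded linear map $G:L^2(\R^N)\to H^2(\R^N)$ such that $LGF=F$ whenever $\int F\,\nabla W=0$. Moreover, $\|GF\|_*\le C\|F/\theta\|_\infty$ for every $F$.
\end{lemma}
\begin{proof}
The operator $L:H^2\to L^2$ is a compact perturbation of the isomorphism $-\Delta+1$. By the Fredholm alternative it maps $H^2\cap(\ker L)^\perp$ isomorphically onto $(\ker L)^\perp$. Put $G:=L^{-1}\Pi$, where $\Pi$ is the orthogonal projection of $L^2$ onto $(\ker L)^\perp$.

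Suppose that $|F|\le\theta$. Then $|\Pi F|\le C\theta$ by \eqref{eq:W}, and $\|GF\|_\infty\le C\|GF\|_{H^2}\le C$. Therefore
\[
|(-\Delta+1)GF|=|\Pi F+(p-1)W^{p-2}GF|\le C\theta,
\]
and Lemma~\ref{lem:comparison}, applied to $\pm GF$, gives $|GF|\le C\theta$.
\end{proof}

As in \cite{PPVV}, the first correction to the peak at $b_{i,j}$ is
\[
\Psi_{i,j}:=-G\bigl(\tfrac12(H_{i,j}y\cdot y)W\bigr).
\]
The argument of $G$ is even and $O(\theta)$. Hence $\|\Psi_{i,j}\|_*<\infty$ and $L\Psi_{i,j}=-\frac12(H_{i,j}y\cdot y)W$. The next computation is that of \cite[Lemma~8.1]{GLS} and the remark following it.

\begin{lemma}\label{lem:moment}
If $q=0$, then $2\sum_j\int W\Psi_{i,j}=-\kappa_i$.
\end{lemma}
\begin{proof}
Since $\frac1{p-2}=\frac N4$, the function $W_s(y)=s^{N/4}W(\sqrt s\,y)$ solves $-\Delta W_s+sW_s=W_s^{p-1}$. Differentiating at $s=1$, we find that $Z:=\frac N4W+\frac12y\cdot\nabla W$ satisfies $LZ=-W$. In particular $Z\in H^2$. Integration by parts gives $\int|y|^2WZ=\frac N4S_W-\frac{N+2}4S_W=-\frac12S_W$. By radial symmetry,
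\[
\int W\Psi_{i,j}=-\int Z\,L\Psi_{i,j}=\frac{\operatorname{tr}H_{i,j}}{2N}\int|y|^2WZ=-\frac{S_W}{4N}\Delta V_i(b_{i,j}).\qedhere
\]
\end{proof}

\section{The peak equations and error estimates}\label{sec:peaks}

From now on the hypotheses of Theorem~\ref{thm:noncritical} or Theorem~\ref{thm:critical} are in force.

\subsection{Parameters and profiles}
The unknowns are a function $\psi_{i,j}$ and a vector $z_{i,j}\in\R^N$ for each peak, and a number $t_i$ for each component. They range over the set
\[
\cK:=\Bigl\{(\psi,z,t):\ \|\psi_{i,j}-\Psi_{i,j}\|_*\le\Lambda_*^{-1/4},\quad
|z_{i,j}-z^0_{i,j}|\le1,\quad|t_i-1|\le\tfrac12\ \text{ for all }i,j\Bigr\}.
\]
Every statement below is made for $a$ far enough along its sequence. Constants do not depend on $a$, and all estimates are uniform on $\cK$.

Let $\gamma:=q$ if $q\ne0$ and $\gamma:=-2$ if $q=0$. A point of $\cK$ determines
\[
\lambda_i:=t_i^{1/\gamma}\Lambda_i,\quad
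\eps_{i,j}:=\bigl(\lambda_i+V_i(b_{i,j})\bigr)^{-\frac12},\quad
\xi_{i,j}:=b_{i,j}+\eps_{i,j}^2z_{i,j},\quad
A_{i,j}:=(a_i\eps_{i,j}^2)^{-\frac1{p-2}},
\]
and the functions
\begin{equation}\label{eq:ansatz}
\begin{aligned}
u_{i,j}(x)&:=A_{i,j}\bigl(W+\eps_{i,j}^4\psi_{i,j}\bigr)\Bigl(\frac{x-\xi_{i,j}}{\eps_{i,j}}\Bigr),
&\qquad u_i&:=\sum_ju_{i,j},\\
\theta_{i,j}(x)&:=\theta\Bigl(\frac{x-\xi_{i,j}}{\eps_{i,j}}\Bigr),
&\Theta_i&:=\sum_j\theta_{i,j}.
\end{aligned}
\end{equation}
Recall that $a_iA_i^{p-2}=\lambda_i$. By \eqref{eq:target}, the quantity $A_i^2\lambda_i^{-N/2}=a_i^{-\alpha}\lambda_i^q$ stays between two positive constants if $q\ne0$. The same holds if $q=0$, because $a_i$ then has a positive limit. Thus
\begin{equation}\label{eq:sizes}
\eps_{i,j}^{-2}\asymp\lambda_i\asymp\Lambda_i,\qquad
A_{i,j}\asymp A_i\asymp\lambda_i^{N/4},\qquad
|u_{i,j}|\le CA_i\theta_{i,j}.
\end{equation}

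Put $\tau:=\exp(-2d_0\min_i\sqrt{\lambda_i})$. By \eqref{eq:growth},
\begin{equation}\label{eq:tau}
(\Lambda^*)^M\tau\to0\qquad\text{for every fixed }M.
\end{equation}
The balls $B_{4d_0}(\xi_{i,j})$ are pairwise disjoint, and $\theta_{i,j}\le\tau$ outside $B_{4d_0}(\xi_{i,j})$. Consequently,
\begin{equation}\label{eq:overlap}
\sum_{j\ne l}\theta_{i,j}\theta_{i,l}\le C\tau\,\Theta_i,\qquad\Theta_1\Theta_2\le C\tau.
\end{equation}

\subsection{The truncated system}
Let $f(s):=s_+^{p-1}$, which is of class $C^2$. Define the truncated coupling and the total interaction by
\[
T_i:=\min\bigl\{(u_i)_+^{r-1}|u_{3-i}|^r,\ A_i\lambda_i^{-2}\Theta_i\bigr\},\qquad
I_i:=a_i\Bigl(f(u_i)-\sum_jf(u_{i,j})\Bigr)+\beta T_i.
\]
We distribute $I_i$ among the peaks of $u_i$ by means of the partition of unity $\theta_{i,j}/\Theta_i$, and require
\begin{equation}\label{eq:peak}
-\Delta u_{i,j}+(V_i+\lambda_i)u_{i,j}=a_if(u_{i,j})+\frac{\theta_{i,j}}{\Theta_i}I_i
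\qquad\text{for all }i,j.
\end{equation}
The sum of these equations over $j$ is the truncated system
\begin{equation}\label{eq:truncated}
-\Delta u_i+(V_i+\lambda_i)u_i=a_if(u_i)+\beta T_i,\qquad i=1,2.
\end{equation}

When one peak is under discussion, we omit the double index $i,j$ from $\eps,\xi,A,b,H,z,\psi$ and related symbols, and we write $x=\xi+\eps y$. Then
\[
\eps^2\bigl(V_i(x)+\lambda_i\bigr)=1+\eps^4P(y),\qquad
P(y):=\eps^{-2}\bigl(V_i(\xi+\eps y)-V_i(b)\bigr).
\]
Multiply \eqref{eq:peak} by $\eps^2/A$, subtract the equation of $W$, and divide by $\eps^4$. This shows that \eqref{eq:peak} is equivalent to $L\psi=F$, where $F=F_{i,j}$ is given by
\begin{equation}\label{eq:F}
F:=-PW-\eps^4P\psi+\frac{f(W+\eps^4\psi)-f(W)-\eps^4f'(W)\psi}{\eps^4}
+\frac{\theta(y)\,I_i(x)}{\eps^2A\,\Theta_i(x)}.
\end{equation}

\subsection{The error estimate}
\begin{lemma}\label{lem:error}
Let $P_2(y):=\frac12Hy\cdot y$ and $P_3(y):=Hz\cdot y+\frac16D^3V_i(b)[y,y,y]$. Then
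\[
|F+(P_2+\eps P_3)W|\le C\eps^2\theta\qquad\text{in }\R^N.
\]
\end{lemma}
\begin{proof}
For all $\zeta\in\R^N$,
\[
\bigl|V_i(b+\zeta)-V_i(b)-\tfrac12H\zeta\cdot\zeta-\tfrac16D^3V_i(b)[\zeta,\zeta,\zeta]\bigr|\le C|\zeta|^4 .
\]
This is Taylor's formula for small $\zeta$, and it follows from the boundedness of $V_i$ for the remaining $\zeta$. The choice $\zeta=\eps(y+\eps z)$ gives $|P-P_2-\eps P_3|\le C\eps^2(1+|y|^4)$. Since $(1+|y|^4)W\le C\theta$, it remains to show that the last three terms of \eqref{eq:F} are $O(\eps^2\theta)$.

For $\eps^4P\psi$ this holds because $\eps^2P$ is bounded and $|\psi|\le C\theta$. The next term is $O(\eps^4\psi^2)$, since $f\in C^2$. For the last one we use
\[
|f(s+s')-f(s)-f(s')|=\Bigl|\int_0^s\!\!\int_0^{s'}f''(\sigma+\sigma')\,d\sigma'd\sigma\Bigr|
\le C(|s|+|s'|)^{p-3}|ss'|.
\]
Adding one peak at a time and applying \eqref{eq:sizes} and \eqref{eq:overlap}, we obtain
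\[
a_i\Bigl|f(u_i)-\sum_jf(u_{i,j})\Bigr|\le Ca_iA_i^{p-1}\sum_{j\ne l}\theta_{i,j}\theta_{i,l}\le C\lambda_iA_i\tau\,\Theta_i.
\]
By \eqref{eq:tau} and the definition of $T_i$, it follows that $|I_i|\le CA_i\lambda_i^{-2}\Theta_i\le CA\eps^4\Theta_i$, as required.
\end{proof}

\section{The center equations and the two mass constraints}\label{sec:fixed}

\subsection{Expansion of the constraints}
The equation $L\psi=F$ requires $\int F\,\nabla W=0$. We express this condition and the mass constraints as $\cC_{i,j}=0$ and $\cM_i=0$, where
\[
\cC_{i,j}:=\frac{2}{M_W\eps_{i,j}}H_{i,j}^{-1}\int F_{i,j}\nabla W,\qquad
\cM_i:=\begin{cases}
m_i^{-1}\int u_i^2-1,&q\ne0,\\[2pt]
\delta_i^{-1}a_i^\alpha\bigl(m_i-\int u_i^2\bigr),&q=0.
\end{cases}
\]

\begin{lemma}\label{lem:constraints}
We have $\cC_{i,j}=z_{i,j}-z^0_{i,j}+O(\lambda_i^{-1/2})$ and $\cM_i=t_i-1+o(1)$. If $q\ne0$, then more precisely
\begin{equation}\label{eq:M}
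\cM_i=t_i\bigl(1+q\overline V_i\lambda_i^{-1}+O(\lambda_i^{-2})\bigr)-1.
\end{equation}
\end{lemma}
\begin{proof}
The function $P_2W\nabla W$ is odd. Lemma~\ref{lem:error}, integration by parts and radial symmetry give
\[
\int F\,\nabla W=\frac\eps2\int W^2\nabla P_3+O(\eps^2)
=\frac\eps2\Bigl(M_WHz+\frac{S_W}{2N}\nabla\Delta V_i(b)\Bigr)+O(\eps^2).
\]
This is the expansion of $\cC_{i,j}$.

By \eqref{eq:overlap}, products of distinct peaks contribute at most $Ca_i^\alpha A_i^2\tau\int\Theta_i\le C\tau\lambda_i^q$ to $a_i^\alpha\int u_i^2$. For each peak, $a_i^\alpha A^2\eps^N=\eps^{-2q}$, $\eps^4=\lambda_i^{-2}(1+o(1))$ and $\|\psi-\Psi\|_{L^2}=o(1)$. Squaring \eqref{eq:ansatz} therefore gives
\[
a_i^\alpha\int u_i^2=\sum_j\bigl(\lambda_i+V_i(b_{i,j})\bigr)^q
\Bigl(M_W+\frac2{\lambda_i^2}\int W\Psi_{i,j}+o(\lambda_i^{-2})\Bigr).
\]
If $q\ne0$, we divide by $m_ia_i^\alpha=k_iM_W\Lambda_i^q$ and obtain \eqref{eq:M}. If $q=0$, the right-hand side equals $k_iM_W-\kappa_i\lambda_i^{-2}+o(\lambda_i^{-2})$ by Lemma~\ref{lem:moment}. Since $m_ia_i^\alpha=k_iM_W-\delta_i$ and $\kappa_i\lambda_i^{-2}=t_i\delta_i$, we get $\cM_i=t_i-1+o(1)$.
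\end{proof}

\subsection{Solution of the truncated problem}
\begin{proposition}\label{prop:fixed}
There is a point of $\cK$ at which \eqref{eq:truncated} holds and all the $\cC_{i,j}$ and $\cM_i$ vanish.
\end{proposition}
\begin{proof}
Consider the map
\[
\Phi(\psi,z,t):=\bigl((GF_{i,j})_{i,j},\ (z_{i,j}-\cC_{i,j})_{i,j},\ (t_i-\cM_i)_i\bigr).
\]
By Lemmas~\ref{lem:inverse} and~\ref{lem:error},
\[
\|GF-\Psi\|_*=\|G(F+P_2W)\|_*\le C\eps\le C\Lambda_*^{-1/2}.
\]
By Lemma~\ref{lem:constraints}, the other entries of $\Phi$ are $z^0_{i,j}+o(1)$ and $1+o(1)$. Hence $\Phi(\cK)\subset\cK$.

Now fix $a$, and equip $\cK$ with the supremum norm in the variables $\psi_{i,j}$ and the Euclidean norm in $(z,t)$. The functions in a closed $\|\cdot\|_*$-ball are bounded in $C^{0,1/2}$ and uniformly small at infinity. Such a ball is also closed under uniform limits, by weak lower semicontinuity of the $H^2$ norm. By the Arzel\`a--Ascoli theorem, the convex set $\cK$ is therefore compact.

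Along a convergent sequence in $\cK$, the functions $u_{i,j}$, $\Theta_i$ and $I_i$ converge locally uniformly. Since $\Theta_i>0$, each $F_{i,j}$ converges pointwise. As $|F_{i,j}|\le C\theta$ and $|u_i|\le CA_i\Theta_i$, dominated convergence shows that $F_{i,j}$ and $u_i$ converge in $L^2$. Then $\cC_{i,j}$ and $\cM_i$ converge, and $GF_{i,j}$ converges in $H^2$, hence uniformly. So $\Phi$ is continuous.

By Schauder's theorem, a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point. At a fixed point of $\Phi$ we have $\cC_{i,j}=0$, $\cM_i=0$ and $\psi_{i,j}=GF_{i,j}$. Lemma~\ref{lem:inverse} then gives $L\psi_{i,j}=F_{i,j}$. This is \eqref{eq:peak}, and \eqref{eq:truncated} follows.
\end{proof}

\section{The original system}\label{sec:original}

Let $(u_1,u_2)\in H^2(\R^N)^2$ and $(\lambda_1,\lambda_2)$ correspond to the point found in Proposition~\ref{prop:fixed}. Throughout this section, $h=3-i$.

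\subsection{Positivity and removal of the truncation}
\begin{proposition}\label{prop:removal}
The pair $(u_1,u_2)$ solves \eqref{eq:system}--\eqref{eq:mass} with $\mu_i=-\lambda_i$.
\end{proposition}
\begin{proof}
The right-hand side of \eqref{eq:truncated} vanishes where $u_i\le0$. Testing with $\min\{u_i,0\}$ shows that $u_i\ge0$. Since $\beta T_i\le0$ and $V_i\ge0$, we deduce from \eqref{eq:sizes} that
\[
-\Delta u_i+\lambda_iu_i\le a_iu_i^{p-1}\le C\lambda_iA_i\sum_j\theta_{i,j}^{3/2}.
\]
Here $\theta_{i,j}^{3/2}=e^{-\sigma_j|x-\xi_{i,j}|}$ with $\sigma_j^2=\frac9{16}(\lambda_i+V_i(b_{i,j}))\le\frac34\lambda_i$. Lemma~\ref{lem:comparison} thus improves the decay of $u_i$ to
\[
u_i\le CA_i\Theta_i^{3/2}.
\]
Since $r\ge2$ and the weights are bounded, \eqref{eq:sizes}--\eqref{eq:overlap} now give
\[
u_i^{r-1}u_h^r\le CA_i^{r-1}A_h^r\,\Theta_i\,(\Theta_1\Theta_2)^{1/2}
\le CA_i^{r-1}A_h^r\tau^{1/2}\,\Theta_i\le A_i\lambda_i^{-2}\Theta_i.
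\]
Hence $T_i=u_i^{r-1}u_h^r$, and \eqref{eq:truncated} is the system \eqref{eq:system}. The masses are correct because $\cM_i=0$. By elliptic regularity, $u_i\in C^2$. Finally, $u_i\not\equiv0$ and $-\Delta u_i+c(x)u_i\ge0$ with a bounded coefficient $c\ge0$, again because $r\ge2$. The strong maximum principle gives $u_i>0$.
\end{proof}

\subsection{The maximum points and the asymptotic formulas}
The next lemma and the recentering after it follow the argument of \cite[Section~7]{GLS}.

\begin{lemma}\label{lem:maximum}
For each $i,j$, the function $u_i$ has a strict local maximum at a point $x_{i,j}=\xi_{i,j}+\eps_{i,j}y_{i,j}$ with $|y_{i,j}|\le C\eps_{i,j}^4$.
\end{lemma}
\begin{proof}
Fix a peak and set
\[
\varphi(y):=A^{-1}u_i(\xi+\eps y)-W(y),\qquad g(y):=\beta\eps^2A^{r-2}u_h^r(\xi+\eps y).
\]
By \eqref{eq:system},
\begin{equation}\label{eq:local}
\Delta\varphi=\varphi+f(W)-f(W+\varphi)+\eps^4P\,(W+\varphi)-g\,(W+\varphi)^{r-1}.
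\end{equation}
For $|y|\le3$, the weights of all other peaks are at most $\tau$. Hence $|\varphi|\le C\eps^4$ and $u_h\le CA_h\tau$ there. Moreover, $\|u_h\|_{C^{0,1/2}(\R^N)}\le CA_h\lambda_h^{1/4}$ by \eqref{eq:ansatz} and the $H^2$ bound on the $\psi_{h,l}$. Since $r\ge2$, these two bounds on $u_h$ and \eqref{eq:tau} give $\|g\|_{C^{0,1/2}(B_3)}\le C\eps^4$. Also $\|P\|_{C^1(B_3)}\le C$, because $\nabla V_i(b)=0$.

The right-hand side of \eqref{eq:local} is thus $O(\eps^4)$ in $L^\infty(B_3)$, and the interior gradient estimate gives $\|\varphi\|_{C^1(B_2)}\le C\eps^4$. The right-hand side is then $O(\eps^4)$ in $C^{0,1/2}(B_2)$, and the interior Schauder estimate gives $\|\varphi\|_{C^2(B_1)}\le C\eps^4$.

Since $\int(W^p-W^2)=\int|\nabla W|^2>0$, we have $W(0)>1$. So $D^2W(0)=\frac1N(W(0)-W(0)^{p-1})\,\mathrm{Id}$ is negative definite. Fix $c>0$ and $\delta\in(0,1)$ with $D^2W\le-c\,\mathrm{Id}$ in $B_\delta$. For small $\eps$, the function $W+\varphi$ is strictly concave in $B_\delta$ and is larger at $0$ than on $\partial B_\delta$. It therefore has a strict local maximum at some $y_{i,j}\in B_\delta$, and
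\[
c|y_{i,j}|\le|\nabla W(y_{i,j})|=|\nabla\varphi(y_{i,j})|\le C\eps^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:noncritical} and~\ref{thm:critical}]
Proposition~\ref{prop:removal} provides the solutions. Since $\cM_i=0$, Lemma~\ref{lem:constraints} gives $t_i\to1$, that is, $\lambda_i=\Lambda_i(1+o(1))$. If $q\ne0$, then \eqref{eq:M} gives
\[
\Lambda_i=\lambda_it_i^{-1/q}=\lambda_i\bigl(1+q\overline V_i\lambda_i^{-1}+O(\lambda_i^{-2})\bigr)^{1/q}
=\lambda_i+\overline V_i+O(\lambda_i^{-1}),
\]
which is \eqref{eq:frequency}. Since $\cC_{i,j}=0$, the same lemma gives $z_{i,j}=z^0_{i,j}+O(\lambda_i^{-1/2})$. Together with $\eps_{i,j}^2=\lambda_i^{-1}+O(\lambda_i^{-2})$ and Lemma~\ref{lem:maximum}, this proves \eqref{eq:centers}.

Fix a peak and put $s:=\eps\sqrt{\omega_{i,j}}$. Then $s^2=1+\eps^2(V_i(x_{i,j})-V_i(b))=1+O(\eps^6)$. In the variable $y$, the $j$th summand of \eqref{eq:profile} is $As^\alpha W(s(y-y_{i,j}))$. By \eqref{eq:W} and the mean value theorem, it differs from $AW(y)$ by at most $CA\eps^4\theta(y)$. The same is true of $u_{i,j}$, by \eqref{eq:ansatz}. Hence $|v_i|\le CA_i\lambda_i^{-2}\Theta_i$. This implies \eqref{eq:correction}, because $\eps^{-1}\ge\sqrt{\lambda_i}$ and $|x_{i,j}-\xi|\le\eps$. Also $v_i\in H^2$, since $u_i$ and $W$ belong to $H^2$.

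Finally, $u_i(x_{i,j})=A_{i,j}(W(0)+o(1))\to\infty$, while \eqref{eq:sizes} gives $u_i\le C\lambda_i^{N/4}e^{-\delta\sqrt{\lambda_i}/4}\to0$ on $E_{i,\delta}$. The solutions therefore form a segregated concentrating family.
\end{proof}

\end{document}
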